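\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\ORT}{\mathrm{ORT}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\LRG}{\mathrm{LRG}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GBC}{\mathsf{GBC}}
\newcommand{\GBo}{\mathsf{GB}_0}
\newcommand{\Zs}{\mathsf{Z}^{*}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\SP}[1]{\Sigma^{\mathcal P}_{#1}}
\newcommand{\PP}[1]{\Pi^{\mathcal P}_{#1}}
\newcommand{\DP}{\Delta^{\mathcal P}_{1}}
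\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bY}{\mathbf Y}

\title{The proof-theoretic strength of Ramsey's theorem\\ for pairs of ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relation $\Ord\to(\Ord)^2_2$ says that every $2$-coloring of the pairs of
ordinals has a homogeneous proper class. Over G\"odel--Bernays class theory it
yields $n$-Mahlo cardinals for every $n$. We determine its strength when class
comprehension is restricted as in $\RCA$. Even together with the tree property,
it is then $\PP3$-conservative over the base theory, it adds no theorem about
sets to $\ZFC$, and $\ZFC$ proves it consistent. This extends the
Patey--Yokoyama conservation theorem to the transfinite. The extension is sharp
in a way that has no parallel in arithmetic. The Mahlo cardinals return if one
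colors triples, allows an arbitrary finite number of colors, or adds
$\SP2$-induction on $\omega$. By a form of the Milner--Rado paradox, they return
even if one only adds the counterpart of the well-foundedness of
$\omega^\omega$.
\end{abstract}

\section{Introduction}

Ramsey's theorem for pairs and two colors is regarded as weak in one part of
logic and as strong in another. On the natural numbers it is the principle
$\RT^2_2$. Patey and Yokoyama~\cite{PY} proved that $\WKL+\RT^2_2$ is
$\Pi^0_3$-conservative over $\Sigma^0_1$-induction, so that it can be
eliminated from proofs of finitistic statements. For triples this is false. On
an uncountable cardinal $\kappa$, the same relation $\kappa\to(\kappa)^2_2$
defines weak compactness, and pairs are as strong as triples.

The equivalence of pairs and triples, however, is proved with full
comprehension, which would hide the difference on the natural numbers as well.
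This suggests the following question.
\begin{quote}\it
Can Ramsey's theorem for pairs be eliminated only because the proper initial
segments of $\omega$ are finite, or can it be eliminated on the ordinals too?
\end{quote}

We show that it can be eliminated on the ordinals (Theorem~\ref{main:A}). The
gap between pairs and triples, which in arithmetic separates primitive
recursive arithmetic from Peano arithmetic, then separates a fragment of $\ZFC$
from Mahlo cardinals of all finite orders. We also show that the neighbouring
conservation theorems of arithmetic fail on the ordinals
(Theorems~\ref{main:B}--\ref{main:D}).

\subsection{Recursive comprehension for classes}\label{ss:base}

We use a two-sorted language, with bold letters for classes. A formula is
\emph{bounded} if all its quantifiers have the form $\forall x\in y$,
$\exists x\in y$, $\forall x\subseteq y$ or $\exists x\subseteq y$. Counting
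alternations of set quantifiers in front of a bounded formula gives Takahashi's
hierarchy $\SP n$, $\PP n$ (see~\cite{Ma}). Set and class parameters are
allowed. A \emph{set formula} is one without class variables.

\begin{defi}
The set theory $\Zs$ consists of extensionality, pairing, union, power set,
infinity, foundation, separation for bounded formulas, and the following
axioms: the sequence $\langle V_\xi:\xi\le\alpha\rangle$ exists for every
ordinal $\alpha$, every set belongs to some $V_\alpha$, and every set is
equinumerous with an ordinal.

The class theory $\GBo$ consists of $\Zs$ and the following schemes, with class
parameters.
\begin{itemize}
\item Separation for bounded formulas.
\item Strong collection: for bounded $\varphi$ and every $u$, there is $\beta$
such that
\[
\forall x\in u\,\bigl(\exists y\,\varphi(x,y)\to\exists y\in V_\beta\,\varphi(x,y)\bigr).
\]
\item $\DP$-comprehension: a property defined both by a $\SP1$ formula and by a
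$\PP1$ formula determines a class.
\end{itemize}
Global choice, $\GC$, says that some class is a bijection from $\Ord$ onto $V$.
\end{defi}

If infinity is replaced by its negation, $\GBo$ becomes a set-theoretic
presentation of $\RCA$. Adding $\GC$ and comprehension for all formulas without
class quantifiers gives the usual G\"odel--Bernays theory $\GBC$, which is
conservative over $\ZFC$.

We use some routine facts without comment. In $\Zs$ each $V_\delta$ belongs to
some $H_{\mu^+}$, a transitive model of $\ZFC$ without power set. Hence textbook
arguments that take place inside a fixed $V_\delta$ are available. In $\GBo$,
the $\SP1$ and the $\PP1$ formulas are closed under bounded quantification.
Strong collection gives separation for both kinds of formulas, and hence
induction on the ordinals. As in Kripke--Platek set theory, one can then define
functions by $\SP1$ transfinite recursion. A $\SP1$ function whose domain is a
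class is itself a class. In particular, an unbounded class of ordinals has an
increasing enumeration by $\Ord$, and so it cannot be mapped injectively into a
set.

\subsection{Ramsey's theorem and weak compactness}\label{ss:ramsey}

\begin{defi}[Ramsey's theorem for the ordinals]
$\ORT^n_\lambda$ says that every class coloring
$\bF:[\Ord]^n\to\lambda$ is constant on $[\bH]^n$ for some unbounded class
$\bH\subseteq\Ord$.
\end{defi}

By means of increasing enumerations, this applies to colorings of any unbounded
class of ordinals. The counterpart of weak K\"onig's lemma is the following.

\begin{defi}[Tree property]
$\TP$ says the following of every class $\bT$. Suppose that for every $\alpha$
there is $a\subseteq V_\alpha$ with $\langle\beta,a\cap V_\beta\rangle\in\bT$
for all $\beta\le\alpha$. Then there is a class $\bA$ with
$\langle\beta,\bA\cap V_\beta\rangle\in\bT$ for all $\beta$.
\end{defi}

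In our applications, $\bT$ expresses a $\DP$ property of a relation or coloring
which is inherited by its restrictions, and it imposes a condition only at limit
ordinals $\beta$. The theory that we study corresponds to $\WKL+\RT^2_2$:
\[
\W\;=\;\GBo+\GC+\TP+\ORT^2_2 .
\]

Let $\WC$ (``$\Ord$ is weakly compact'') say that every class tree of height
$\Ord$ whose levels are sets has a cofinal branch. Over $\GBC$ it implies $\TP$,
and the classical proofs show that it is equivalent to $\ORT^n_\lambda$ for
each standard $n\ge2$ and each $\lambda\ge2$; see~\cite{En} and
\cite[Section~5]{En26}. A cardinal is \emph{$0$-Mahlo} if it is strongly
inaccessible, and \emph{$(n+1)$-Mahlo} if it is inaccessible and the $n$-Mahlo
cardinals are stationary in it.

\begin{thm}[{Enayat~\cite[Corollary~2.1.1]{En}}]\label{thm:enayat}
The set sentences provable in $\GBC+\WC$ are the theorems of $\ZFC+\Phi$. Here
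$\Phi$ asserts, for each standard $n$, that there is an $n$-Mahlo cardinal
$\kappa$ with $V_\kappa\prec_{\Sigma_n}V$.
\end{thm}

\subsection{Proof strength and conservation results}

In arithmetic, the weakness of $\RT^2_2$ survives many changes of the base
theory. Seetapun~\cite{SS} separated it from arithmetical comprehension by an
$\omega$-model. Cholak, Jockusch and Slaman~\cite{CJS} proved $\Pi^1_1$-conservation
over $\Sigma^0_2$-induction, and Slaman and Yokoyama~\cite{SY} proved
$\Pi^1_1$-conservation over $\Sigma^0_3$-collection for the version with
arbitrarily many colors. Weak K\"onig's lemma can be included in all these
results. After~\cite{PY}, Ko{\l}odziejczyk and Yokoyama~\cite{KY} found a finite
combinatorial proof of $\Pi^0_3$-conservation, and Le Hou\'erou, Levy Patey and
Yokoyama~\cite{LPY} obtained $\Pi^0_4$-conservation over $\Sigma^0_2$-collection.

In set theory, Enayat and Hamkins~\cite{EH} showed that the definable classes of
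a model of $\ZFC$ never satisfy the tree property or the proper class partition
property. Enayat~\cite{En} and Gorbow~\cite{Go} related $\GBC+\WC$ to
set-theoretic versions of the strong cuts of Kirby and Paris~\cite{KP}. The
closest conservation theorem known to us is McKenzie's \cite[Theorem~4.6]{Mc}:
over a weak set theory, and for $m\ge1$ in the L\'evy hierarchy,
$\Pi_{m+1}$-collection is $\Pi_{m+3}$-conservative over strong
$\Pi_m$-collection. This is the counterpart of the Paris--Friedman theorem. It
corresponds to the pigeonhole principle, rather than to Ramsey's theorem for
pairs.

\subsection{Notation}

The metatheory is $\ZFC$. A natural number of the metatheory is called
\emph{standard}. For sets of ordinals, $X<Y$ means that every member of $X$ is
below every member of $Y$. An ordinal $\kappa>0$ is a \emph{limit point} of $X$
if $\sup(X\cap\kappa)=\kappa$. A \emph{$\beth$-fixed point} is an uncountable
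cardinal $\kappa$ with $|V_\kappa|=\kappa$. Such cardinals are strong limits. A
set or class is \emph{sparse} if all its members are $\beth$-fixed points.

\subsection{Structure of this paper}

Our main theorem is the following.

\begin{main}\label{main:A}\
\begin{enumerate}
\item $\W$ is conservative over $\GBo$ for sentences $\forall\bA\,\psi(\bA)$ with
$\psi\in\PP3$.
\item $\W+\ZFC$ is conservative over $\ZFC$ for all set sentences.
\item $\ZFC$ proves that $\W$ is consistent.
\end{enumerate}
\end{main}

In the second item, the schemes of $\ZFC$ apply to set formulas only. We follow
the plan of~\cite{PY}. Section~\ref{s:large} defines $n$-large sets of ordinals,
Section~\ref{s:group} proves a Ramsey theorem for them, and Section~\ref{s:cons}
uses it to construct cuts satisfying $\W$.

Section~\ref{s:triples} shows that the exponent, the number of colors and the
amount of induction are all essential.

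\begin{main}\label{main:B}
Over $\GBo+\GC$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\GBC+\WC$;
\item[(b)] $\ORT^3_2$;
\item[(c)] $\ORT^2_\omega$;
\item[(d)] $\TP+\forall k\in\omega\;\ORT^2_k$;
\item[(e)] $\TP+\ORT^2_2+\SP2$-induction on $\omega$.
\end{enumerate}
\end{main}

Section~\ref{s:mahlo} locates the change in strength more precisely. Let $\LRG$
say that for all $n\in\omega$, every unbounded class of ordinals has an
$n$-large subset. Each standard instance of $\LRG$ is provable in $\GBo$, and
$\LRG$ itself is provable in $\GBC$. Its arithmetical counterpart is equivalent
to the well-foundedness of $\omega^\omega$ (see~\cite{KY}).

\begin{main}\label{main:C}
For each standard $n$, the theory $\W+\LRG$ proves that every unbounded class of
ordinals has an $n$-Mahlo limit point. This theory is equiconsistent with
$\ZFC+\Phi$.
\end{main}

Thus $\W$ and $\GBo+\LRG$ can each be added conservatively to $\ZFC$, but
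together they give Mahlo cardinals of every finite order.

The first open question of~\cite{PY}, due to Chong, Slaman and Yang~\cite{CSY},
is whether $\RT^2_2$ is $\Pi^1_1$-conservative over $\Sigma^0_2$-collection.
Section~\ref{s:noncons} refutes the corresponding statement for $\W$.

\begin{main}\label{main:D}
Some set sentence is provable in $\W$ but not in $\GBo+\SP2$-collection.
\end{main}

The proof of Theorem~\ref{main:D} uses both infinity and the tree property. It
does not decide the question of Chong, Slaman and Yang, and nothing in this paper
improves the known bounds on the first-order part of $\RT^2_2$ in arithmetic.

\section{Largeness}\label{s:large}

The next definition copies the $\omega^n$-largeness of Ketonen and
Solovay~\cite{KS}, with infinite ordinals in place of integers.

\begin{defi}
A set of ordinals $X$ is \emph{$0$-large} if it is nonempty. It is
\emph{$(n+1)$-large} if there are an infinite ordinal $x\in X$ and $n$-large
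sets $X_\xi\subseteq X$, for $\xi<x$, such that $\{x\}<X_\xi<X_\eta$ whenever
$\xi<\eta<x$. We call $x$ the \emph{head} and the $X_\xi$ the \emph{blocks}.
\end{defi}

For subsets of a given ordinal, this is a recursion on $n\in\omega$ inside a
set. So ``$X$ is $n$-large'' is a $\DP$ relation of $X$ and $n$. Supersets of
$n$-large sets are $n$-large, and $(n+1)$-large sets are $n$-large.

If $X$ is sparse and $(n+1)$-large, its head $x$ is an infinite cardinal. Replace
$X_\xi$ by $X_{2\xi+1}$, and let $s_\xi$ be the minimum of the old block
$X_{2\xi}$. In this way we may always assume that the blocks come with
\emph{markers} $s_\xi\in X$ such that
\[
\{x\}\cup\bigcup_{\eta<\xi}X_\eta\;<\;\{s_\xi\}\;<\;X_\xi\qquad(\xi<x).
\]

\begin{lem}\label{lem:exist}
For each standard $n$, $\GBo$ proves that every unbounded class of ordinals has
an $n$-large subset. Moreover, $\GBC$ proves $\LRG$, and $\ZFC$ proves $\LRG$ for
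each definable class.
\end{lem}

\begin{proof}
Let $\bY$ be unbounded. We show by induction on $n$ that each tail of $\bY$ has
an $n$-large subset. This is clear for $n=0$. Assume it for $n$, and let
$g(\alpha)$ be the least $\beta$ such that $\bY\cap(\alpha,\beta)$ is $n$-large.
This is a total $\SP1$ function. Given an infinite $x\in\bY$, define
$\alpha_0=x$ and $\alpha_{\xi+1}=g(\alpha_\xi)$, with suprema at limits. Then
$\bY\cap[x,\alpha_x)$ is $(n+1)$-large, with blocks
$\bY\cap(\alpha_\xi,\alpha_{\xi+1})$. In $\GBC$ and $\ZFC$ the induction on $n$
can be carried out internally.
\end{proof}

The following pigeonhole principle adapts a finite argument
from~\cite[Section~2]{LPY}.

\begin{lem}[$\Zs$]\label{lem:php}
Let $X$ be sparse and $2n$-large, and let $f$ be a function on $X$ with fewer
than $\min X$ values. Then $f$ is constant on an $n$-large subset of $X$.
\end{lem}

\begin{proof}
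The case $n=0$ is trivial. Let $X$ be $(2n+2)$-large, with head $x$, blocks
$X_\xi$ and markers $s_\xi$. Let $\lambda<\min X$ be the number of values of $f$.

Each $X_\xi$ has a head $x_\xi>s_\xi$ and $x_\xi$ many $2n$-large blocks. By the
induction hypothesis, choose in each of these blocks an $n$-large set on which
$f$ is constant. Since $\lambda\cdot s_\xi=s_\xi<x_\xi$ as cardinals, some value
$i_\xi$ is taken on at least $s_\xi$ of the chosen sets.

Since $\lambda<x$, there are $\xi<\eta<x$ with $i_\xi=i_\eta$. Pick $y\in X_\xi$
with $f(y)=i_\xi$. Then $y<s_\eta$. So $y$, together with the first $y$ chosen
subsets of $X_\eta$ of value $i_\eta$, forms an $(n+1)$-large set on which $f$ is
constant.
\end{proof}

\section{Grouping principle}\label{s:group}

Groupings were introduced in~\cite{PY}. We need a version in which all pairs
taken from different groups have one color, and in which the head takes part.
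The first half of the proof is the two-sided stabilization
of~\cite[Section~2.1]{KY}. The same device occurs in the canonization lemmas of
the partition calculus~\cite{EHMR}.

\begin{lem}[$\Zs$]\label{lem:group}
Let $X$ be sparse and $(4r+2)$-large, and let $f:[X]^2\to2$. Then there are
$i<2$, $y\in X$ and $r$-large sets $Y_\xi\subseteq X$, for $\xi<y$, such that
\begin{itemize}
\item $\{y\}<Y_\xi<Y_\eta$ whenever $\xi<\eta<y$;
\item $f(y,a)=f(a,b)=i$ whenever $a\in Y_\xi$, $b\in Y_\eta$ and $\xi<\eta<y$.
\end{itemize}
\end{lem}

\begin{proof}
Let $X$ have head $x$, blocks $X_\xi$ and markers $s_\xi$. We first find, for
each $\xi<x$, a color $i_\xi$ and an increasing sequence $\mathcal F_\xi$ of
$s_\xi$ many $r$-large subsets of $X_\xi$, such that
\begin{enumerate}
\item[(i)] $f(a,b)=i_\xi$ if $a$ and $b$ lie in different members of
$\mathcal F_\xi$;
\item[(ii)] for each $a\in X\cap s_\xi$, the function $f(a,\cdot)$ is constant on
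$\bigcup\mathcal F_\xi$.
\end{enumerate}

Fix $\xi$, and put $s=s_\xi$ and $\mu=(2^s)^+$. As $\min X_\xi$ is a strong limit
cardinal above $s$, we have $2^\mu<\min X_\xi$. The set $X_\xi$ is
$(4r+1)$-large. Let $B_\nu$, for $\nu<\mu$, be its first $\mu$ blocks, with
markers $t_\nu$.

Assign to $b\in B_\nu$ the restriction of $f(\cdot,b)$ to $X\cap t_\nu$. There
are at most $2^{t_\nu}<\min B_\nu$ values, so by Lemma~\ref{lem:php} this
assignment is constant on a $2r$-large set $B'_\nu\subseteq B_\nu$. Put
$b_\nu=\min B'_\nu$. Next assign to $a\in B'_\nu$ the sequence
$\langle f(a,b_\rho):\nu<\rho<\mu\rangle$. There are at most $2^\mu$ values, so
this assignment is constant on an $r$-large set $B''_\nu\subseteq B'_\nu$. If
$\nu<\rho$, $a\in B''_\nu$ and $b\in B''_\rho$, then $f(a,b)=f(a,b_\rho)$, and
this color $g(\nu,\rho)$ depends only on $\nu$ and $\rho$.

All $b\in B''_\nu$ induce the same function $f(\cdot,b)$ on $X\cap s$. There are
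at most $2^s$ such functions, so $\mu$ many indices $\nu$ give the same one.
Apply the Erd\H{o}s--Rado theorem $(2^s)^+\to(s^+)^2_2$ to $g$ on these indices.
The sets $B''_\nu$, for the first $s$ members $\nu$ of the homogeneous set, form
the required $\mathcal F_\xi$.

Now there are two cases. Suppose that for some $\xi$ and some
$y\in X\cap s_\xi$, the constant value of $f(y,\cdot)$ in~(ii) is $i_\xi$. Then
$y$ and the first $y$ members of $\mathcal F_\xi$ are as required, with
$i=i_\xi$.

Otherwise $f(a,b)=1-i_\xi$ for all $\xi<x$, all $a\in X\cap s_\xi$ and all
$b\in\bigcup\mathcal F_\xi$. There is $i<2$ such that $1-i_\xi=i$ for $x$ many
indices $\xi$. Choose one member of $\mathcal F_\xi$ for each of them, and put
$y=x$. The head $x$ and the sets chosen at earlier indices lie below $s_\xi$, so
all the relevant pairs have color $i$.
\end{proof}

\begin{thm}[$\Zs$]\label{thm:ramsey}
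If $X$ is sparse and $16^n$-large, then every $f:[X]^2\to2$ has an $n$-large
homogeneous set.
\end{thm}

\begin{proof}
Put $r_0=0$ and $r_{k+1}=4r_k+2$, so that $r_k=\frac23(4^k-1)<4^k$. We prove by
induction on $p+q$ that every $2$-coloring of the pairs from a sparse
$r_{p+q}$-large set has a $p$-large homogeneous set of color $0$ or a $q$-large
homogeneous set of color $1$. The theorem is the case $p=q=n$.

If $p=0$ or $q=0$, a singleton will do. Otherwise apply Lemma~\ref{lem:group}
with $r=r_{p+q-1}$. By symmetry assume $i=0$. Apply the induction hypothesis for
$(p-1,q)$ to each $Y_\xi$. If some $Y_\xi$ has a $q$-large homogeneous subset of
color $1$, we are done. If not, each $Y_\xi$ has a $(p-1)$-large homogeneous
subset $H_\xi$ of color $0$. Then $\{y\}\cup\bigcup_{\xi<y}H_\xi$ is $p$-large
and homogeneous of color $0$.
\end{proof}

\section{Conservation theorem for $\ORT^2_2$}\label{s:cons}

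Let $M\models\Zs$, and let $I$ be an initial segment of the ordinals of $M$
without a greatest element. We write $M_I$ for the substructure
$\bigcup_{\alpha\in I}V^M_\alpha$. For $a\in M$ put
$a\cap M_I=\{x\in M_I:M\models x\in a\}$, and let
\[
\mathrm{Cod}(M/I)=\{a\cap M_I:a\in M\}.
\]
The structure $M_I$ contains all $M$-elements and all $M$-subsets of its members.
Hence a bounded formula with set parameters from $M_I$ has the same truth value
in $(M_I,\mathrm{Cod}(M/I))$ as in $M$, when each class $a\cap M_I$ is replaced
by its code $a$.

The following is a set-theoretic form of the cut construction of~\cite{KP}
and~\cite[Section~3]{PY}.

\begin{lem}\label{lem:cut}
Let $M$ be a countable model of $\Zs$ with nonstandard natural numbers. Suppose
that, in $M$, the set $X$ is sparse and is $n$-large for every standard $n$. Then
there is an initial segment $I$ below $\sup X$, without a greatest element, such
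that $X\cap I$ is cofinal in $I$ and $(M_I,\mathrm{Cod}(M/I))\models\W$.
\end{lem}

\begin{proof}
Put $\delta=\sup X$. Call a subset of $X$ in $M$ \emph{big} if it is $n$-large
for every standard $n$. A subset of $\omega$ in $M$ that contains all standard
numbers contains a nonstandard one. So a set is big exactly when it is $c$-large
for some nonstandard $c$. By the same observation and Theorem~\ref{thm:ramsey},
every $2$-coloring in $M$ of the pairs from a big set has a big homogeneous set.

The \emph{hull} of $Y$ is the set of ordinals $\alpha$ with $a\le\alpha\le b$ for
some $a,b\in Y$. List the colorings $[\delta]^2\to2$ of $M$ as $f_0,f_1,\dots$,
and list its sets of ordinals as $E_0,E_1,\dots$, each one infinitely often. We
construct big sets $X=X^0\supseteq X^1\supseteq\cdots$.

Let $X^{2j+1}$ be a big $f_j$-homogeneous subset of $X^{2j}$. It is $(c+1)$-large
for some nonstandard $c$, so it has at least $\min X^{2j+1}$ big blocks, and
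their hulls are disjoint. Let $X^{2j+2}$ be one of these blocks. If
$|E_j|<\min X^{2j+1}$, choose it so that its hull is disjoint from $E_j$. Note
that $X^{2j+1}$ has members both below and above $X^{2j+2}$.

Let $I$ consist of the ordinals below some $\min X^j$. For every $j$, the set
$X^j\cap I$ is cofinal in $I$, and $X^j$ has a member above $I$. We obtain two
properties.
\begin{enumerate}
\item[(S)] If $E\in M$ is a set of ordinals and $|E|\in I$, then $E\cap I$ is
bounded in $I$.
\item[(O)] If $E\in M$ is a set of ordinals including $I$, then $E$ has a member
above $I$.
\end{enumerate}
For (S), the hull of some $X^j$ misses $E$, and then $E\cap I$ lies below
$\min X^j$. If (O) failed, $I$ would be the set of predecessors of an ordinal
$\gamma$ of $M$. Then $\gamma$ would lie in the hull of every $X^j$, although
some hull misses $\{\gamma\}$.

Put $N=M_I$. We check the axioms of $\W$ in $(N,\mathrm{Cod}(M/I))$.

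\emph{$\Zs$ and separation.} The structure $N$ is the union of the $V^M_\kappa$
for $\kappa\in X\cap I$, and these $\kappa$ are $\beth$-fixed points. So $\Zs$
holds. Separation with class parameters follows from the absoluteness of bounded
formulas.

\emph{Strong collection.} Let $\varphi$ be bounded and $u\in N$. In $M$, for
$x\in u$, let $w(x)$ be the least $\alpha\le\delta$ with
$\exists y\in V_\alpha\,\varphi(x,y)$, if there is one. The range of $w$ has
cardinality at most $|u|\in I$. By~(S), its part in $I$ is bounded by some
$\beta\in I$, and this $\beta$ works.

\emph{Comprehension.} Let $\varphi,\psi$ be bounded, and suppose that in $N$
each $x$ satisfies exactly one of $\exists y\,\varphi(x,y)$ and
$\exists y\,\psi(x,y)$. In $M$ put
\[
a=\{x\in V_\delta:\exists\alpha\le\delta\,
(\exists y\in V_\alpha\,\varphi(x,y)\wedge\forall y\in V_\alpha\,\neg\psi(x,y))\}.
\]
If $x\in N$ has a $\varphi$-witness in $N$, then $x\in a$. Otherwise any
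$V_\alpha$ containing a $\varphi$-witness includes $N$, and so contains a
$\psi$-witness. Thus $a\cap N$ is the required class.

\emph{Global choice.} In $M$, well-order $V_\delta$ so that sets of smaller rank
come first. For each $\beth$-fixed point $\kappa\le\delta$, the initial segment
$V_\kappa$ has order type $\kappa$. So the enumeration of this well-ordering
codes a bijection from $I$ onto $N$.

\emph{Tree property.} Suppose that $t\cap N$ satisfies the hypothesis of $\TP$.
In $M$, the set of $\alpha\le\delta$ for which some $a\subseteq V_\alpha$
satisfies $\langle\beta,a\cap V_\beta\rangle\in t$ for all $\beta\le\alpha$
includes $I$. By~(O) it contains some $\alpha$ above $I$. For the corresponding
$a$, the class $a\cap N$ is as required.

\emph{Ramsey's theorem.} A coded coloring of $[I]^2$ is the restriction of some
$f_j$, and $X^{2j+1}\cap I$ is an unbounded homogeneous class.
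\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
(1) Let $\varphi$ be bounded, and suppose that $\GBo$ does not prove
$\forall\bA\,\forall u\,\exists v\,\forall w\,\varphi(\bA,u,v,w)$. Take a
countable model $(M,\mathcal S)$ of $\GBo$ with nonstandard natural numbers, and
$\bA,u$ in it such that $\forall v\,\exists w\,\neg\varphi$. In this model let
$\bY$ be the class of $\beth$-fixed points $\kappa$ such that $u\in V_\kappa$ and
\[
\forall v\in V_\kappa\,\exists w\in V_\kappa\,\neg\varphi(\bA,u,v,w).
\]
It is unbounded. Indeed, start from any infinite $\alpha_0$ with
$u\in V_{\alpha_0}$, and let $\alpha_{k+1}$ be the least $\beta>|V_{\alpha_k}|$
such that $\forall v\in V_{\alpha_k}\exists w\in V_\beta\,\neg\varphi$. This is a
$\SP1$ recursion, and $\sup_k\alpha_k\in\bY$.

By Lemma~\ref{lem:exist}, the $\SP1$ statement ``$\bY$ has an $n$-large subset''
holds for every standard $n$. By $\SP1$-separation it holds for a nonstandard
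$n$. Apply Lemma~\ref{lem:cut} to such a subset $X$. The class $\bA\cap M_I$ is
coded by $\bA\cap V_{\sup X}$. Since $X\cap I\subseteq\bY$ is cofinal in $I$, the
resulting model of $\W$ contains $u$ and satisfies
$\forall v\,\exists w\,\neg\varphi(\bA\cap M_I,u,v,w)$.

(2) Let $\sigma$ be a set sentence consistent with $\ZFC$. By the reflection
theorem and Lemma~\ref{lem:exist}, for each standard $n$, $\ZFC$ proves that
there is a sparse $n$-large set all of whose members $\kappa$ satisfy
$V_\kappa\prec_{\Sigma_n}V$. By compactness there are a countable
$M\models\ZFC+\sigma$ with nonstandard natural numbers and an $X\in M$ with this
property for all standard $n$. Apply Lemma~\ref{lem:cut}. Then $M_I$ is the union
of the chain of elementary submodels $V^M_\kappa\prec M$, for $\kappa\in X\cap I$.
So $M_I\prec M$, and $(M_I,\mathrm{Cod}(M/I))\models\W+\ZFC+\sigma$.

(3) By Lemma~\ref{lem:exist} there is a sparse set $X$ that is $n$-large for all
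$n\in\omega$. Let $\theta>\sup X$ be a $\beth$-fixed point, so that
$V_\theta\models\Zs$. Apply Lemma~\ref{lem:cut} to a countable structure with
nonstandard natural numbers that is elementarily equivalent to
$(V_\theta,\in,X)$.
\end{proof}

The same construction bounds the functions that $\W$ proves total, as the
generalized Parsons theorem of~\cite{PY} does in arithmetic.

\begin{cor}\label{cor:parsons}
Let $\varphi$ be a bounded set formula, and suppose that $\W$ proves
$\forall x\,\exists y\,\varphi(x,y)$. Then for some standard $n$, $\Zs$ proves:
if $X$ is sparse and $n$-large and $x\in V_{\min X}$, then $\varphi(x,y)$ holds
for some $y\in V_{\sup X}$.
\end{cor}

\begin{proof}
Otherwise compactness gives $M$ and $X$ as in Lemma~\ref{lem:cut}, and
$x\in V_{\min X}^M$ with no witness in $V^M_{\sup X}$. Then $x$ belongs to $M_I$
and has no witness there.
\end{proof}

The next ordinal plays for $\W$ the role that $\omega^\omega$ plays for
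$\WKL+\RT^2_2$.

\begin{cor}
The least $\theta>0$ such that $V_\theta$ satisfies all $\PP2$ set sentences
provable in $\W$ is the least $\theta>0$ such that every interval
$(\alpha,\theta)$, for $\alpha<\theta$, has sparse $n$-large subsets for all $n$.
\end{cor}

\begin{proof}
The two conditions on $\theta$ are equivalent. The first implies the second
because, for each $n$, ``above every ordinal there is a sparse $n$-large set'' is
a $\PP2$ theorem of $\W$. The converse follows from Corollary~\ref{cor:parsons},
since the blocks of an $(n+1)$-large subset of $\theta$ are bounded in $\theta$.
\end{proof}

\section{Triples, more colors and more induction}\label{s:triples}

We begin with the counterpart of a theorem of Hirst~\cite{Hi}. By
$\SP2$-collection we mean the scheme
$\forall x\in u\,\exists y\,\psi\to
\exists\beta\,\forall x\in u\,\exists y\in V_\beta\,\psi$ for $\psi\in\SP2$, or
equivalently for $\psi\in\PP1$.

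\begin{lem}[$\GBo+\ORT^2_2$]\label{lem:hirst}
Every class function from an unbounded class of ordinals into a set is constant
on an unbounded class. Moreover, $\SP2$-collection holds.
\end{lem}

\begin{proof}
Color a pair according to whether its two values are equal. The function cannot
be injective on an unbounded homogeneous class, so it is constant there.

Now suppose that $\forall x\in u\,\exists y\,\forall z\,\chi$, with $\chi$
bounded, and that no $V_\beta$ contains witnesses $y$ for all $x\in u$. By strong
collection, for each $\beta$ there are $\gamma$ and $x\in u$ with
$\forall y\in V_\beta\,\exists z\in V_\gamma\,\neg\chi$. Take the least such
$\gamma$, and then the first such $x$ in a fixed well-ordering of $u$. This
defines a class function $\beta\mapsto x$. A value that it takes unboundedly
often has no witness $y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
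By Section~\ref{ss:ramsey}, (a) implies the other statements.

\emph{(d) implies (e).} Let $\chi$ be bounded and $k\in\omega$. Color a pair
$\alpha<\beta$ by
\[
\{n\le k:\exists y\in V_\alpha\,\forall z\in V_\beta\,\chi(n,y,z)\}.
\]
Let $\bH$ be unbounded and homogeneous, with color $e$. If $n\le k$ satisfies
$\exists y\,\forall z\,\chi$, then $n\in e$, as one sees by taking $\alpha\in\bH$
large. If it does not, fix $\alpha\in\bH$. By strong collection, a sufficiently
large $\beta\in\bH$ shows that $n\notin e$. So
$\{n\le k:\exists y\,\forall z\,\chi\}$ is a set, and induction follows.

Each of (b), (c) and (e) implies $\ORT^2_2$. It therefore suffices to derive
$\SP1$-comprehension from each of them. Iterating it with class parameters gives
$\GBC$, and then $\ORT^2_2$ gives $\WC$.

Fix a bounded formula $\varphi(x,y)$. We write $x\in S$ for
$\exists y\,\varphi(x,y)$, and we have to show that $S$ is a class. For $x\in S$,
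let $w(x)$ be the least $\beta$ with $\exists y\in V_\beta\,\varphi(x,y)$. The
relation $w(x)=\beta$ is $\DP$. Say that $\beta$ is a \emph{bound for} $\alpha$
if $w(x)\le\beta$ for all $x\in S\cap V_\alpha$. By strong collection, every
$\alpha$ has a bound.

\emph{Assume (b).} We use the coloring of Jockusch~\cite{Jo}: a triple
$\alpha<\beta<\gamma$ has color $0$ if no $x\in V_\alpha$ has
$\beta<w(x)\le\gamma$, and color $1$ otherwise. Since bounds exist, an unbounded
homogeneous class $\bH$ has color $0$. Hence $\beta$ is a bound for $\alpha$
whenever $\alpha<\beta$ are in $\bH$. So $x\in S$ if and only if, for all
$\alpha<\beta$ in $\bH$ with $x\in V_\alpha$, there is $y\in V_\beta$ with
$\varphi(x,y)$. This is a $\PP1$ definition of $S$.

\emph{Assume (c).} Call $\alpha$ \emph{closed} if it is a bound for itself. If
$\alpha$ is not closed, let $\gamma(\alpha)$ be the least value $w(x)>\alpha$
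with $x\in V_\alpha$, and let $g(\alpha)$ be the least rank of an $x\in V_\alpha$
with $w(x)=\gamma(\alpha)$. Then $g$ is a partial $\SP1$ function with
$g(\alpha)<\alpha$, and
\begin{equation}\label{eq:g}
\text{if $g(\alpha)<\eta$ and $\beta$ is a bound for $\eta$, then $\alpha<\beta$.}
\end{equation}
Let $g_\beta$ be the restriction of $g$ to those $\alpha$ with
$\gamma(\alpha)\le\beta$. Color $\alpha<\beta$ by the number of times that
$g_\beta$ can be applied in succession, starting from $\alpha$. This number is
finite, since the ordinals decrease, and the coloring is $\DP$. Let $\bH$ be
unbounded and homogeneous, with color $m$.

If $\beta$ is a bound for $\alpha$, then $g_\beta$ agrees with $g$ up to and
including $\alpha$. Hence for every $\alpha\in\bH$ the ordinal $g^m(\alpha)$ is
defined and closed. The map $(j,\alpha)\mapsto g^j(\alpha)$ on $(m+1)\times\bH$
is total and $\SP1$, so it is a class.

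Next color $\alpha<\beta$ in $\bH$ by the least $j\le m$ with
$g^j(\alpha)\ge g^j(\beta)$, or by $m+1$ if there is none. Let
$\bH'\subseteq\bH$ be unbounded and homogeneous, with color $j$. Clearly $j>0$.
If $j\le m$, then $g^j$ is bounded on $\bH'$ by its first value. By~\eqref{eq:g},
$g^{j-1}$ is bounded on $\bH'$ too. But $g^{j-1}$ is strictly increasing on
$\bH'$, which is impossible. So $j=m+1$, and $g^m$ is strictly increasing on
$\bH'$ and has unbounded range. Therefore $x\in S$ if and only if
\[
\forall\alpha\in\bH'\,\bigl(x\in V_{g^m(\alpha)}\to
\exists y\in V_{g^m(\alpha)}\,\varphi(x,y)\bigr),
\]
which is a $\PP1$ definition.

\emph{Assume (e).} The idea is related to the argument about a least new ordinal
in~\cite[Theorem~2.1]{EH}. For each limit $\beta$ there is a well-ordering $\lhd$
of $V_\beta$ with this property: $x\lhd x'$ whenever some $V_\gamma$,
$\gamma<\beta$, contains a $\varphi$-witness for $x$ and none for $x'$. The
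property is $\DP$ and is inherited by restrictions to smaller limit levels. By
$\TP$, there is a class ordering $\lhd$ of $V$ whose restriction to each limit
level is such a well-ordering. In particular, every member of $S$ precedes every
nonmember.

If there are no nonmembers, then $S=V$. If there is a $\lhd$-least nonmember
$x^*$, then $S=\{x:x\lhd x^*\}$. In both cases $S$ is a class. Suppose that
neither case holds. Whenever the set $V_\alpha\setminus S$ is nonempty, let
$p(\alpha)$ be its $\lhd$-least element. Let $\alpha_0$ be least such that
$p(\alpha_0)$ is defined, and let $\alpha_{n+1}$ be least such that
$p(\alpha_{n+1})\lhd p(\alpha_n)$. Consider the statement
\begin{quote}
there are a limit $\beta$ and a set $t=S\cap V_\beta$ such that
$\alpha_0,\dots,\alpha_n$, computed from $t$, exist below $\beta$.
\end{quote}
It is $\SP2$, because $t=S\cap V_\beta$ is the conjunction of a $\SP1$ and a
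$\PP1$ formula. By induction it holds for all $n\in\omega$. By
Lemma~\ref{lem:hirst}, a single $\beta$ works for all $n$. Then
$\langle p(\alpha_n):n\in\omega\rangle$ is a set, and it is a descending sequence
in the well-ordering $\lhd$ of $V_\beta$. This is a contradiction.
\end{proof}

Thus the nonstandard natural numbers in Lemma~\ref{lem:cut} cannot be avoided.

\begin{cor}\label{cor:omega}
Every model of $\W$ whose natural numbers are standard satisfies $\GBC+\WC$, and
hence $\ZFC+\Phi$.
\end{cor}

\section{Largeness of all finite orders}\label{s:mahlo}

In this section we prove Theorem~\ref{main:C}. Milner and Rado~\cite{MR} showed
that every ordinal below $\kappa^+$ is the union of sets $X_n$, $n\in\omega$, of
order type at most $\kappa^n$. For largeness, an induction of the same kind goes
on as far as the first inaccessible cardinal.

\begin{lem}[$\Zs$]\label{lem:MR}
Let $X$ be a sparse set with no inaccessible limit point. Then there is
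$f:X\to\omega$ such that, for every $n$, the set $f^{-1}(n)$ is not $n$-large.
\end{lem}

\begin{proof}
Call a set \emph{thin} if it has such a coloring. Sets with at most one element
are thin. The union of two disjoint thin sets is thin: replace color $n$ by $2n$
on one of them and by $2n+1$ on the other. The hypothesis is inherited by subsets
of $X$, so we may argue by induction on the order type, and we may assume that
$X$ is nonempty and has no greatest element.

The strong limit cardinal $\theta=\sup X$ is not inaccessible, so
$\lambda=\operatorname{cf}\theta<\theta$. Let
$\langle\theta_\xi:\xi<\lambda\rangle$ be increasing, continuous and cofinal in
$\theta$, with $\theta_0=\lambda+1$. By the induction hypothesis, $X\cap\theta_0$
and all the pieces $X\cap[\theta_\xi,\theta_{\xi+1})$ are thin. Choose a coloring
$f_\xi$ for each piece, and put $U_n=\bigcup_{\xi<\lambda}f_\xi^{-1}(n)$.

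Suppose that $U_n$ is $(n+1)$-large, with head $x$. None of its blocks is
contained in a single piece. So the index of the first piece met by a block is a
strictly increasing function of the block. This gives $x\le\lambda$, whereas
$x\ge\theta_0$. Hence no $U_n$ is $(n+1)$-large. Giving color $n+1$ to $U_n$
shows that $X\setminus\theta_0$ is thin, and therefore so is $X$.
\end{proof}

Colorings of pairs let us climb the Mahlo hierarchy. We use the classical fact
that an uncountable cardinal $\theta$ with $\theta\to(\theta)^2_2$ is $n$-Mahlo
for every $n$ (see~\cite{Je}).

\begin{lem}[$\Zs$]\label{lem:step}
Let $X$ be a sparse set with no $(n+1)$-Mahlo limit point. Then there is
$f:[X]^2\to2$ such that no homogeneous set has an $n$-Mahlo limit point.
\end{lem}

\begin{proof}
We again use induction on the order type. A greatest element has no effect on
limit points, so assume that $X$ is nonempty and has none. Put $\theta=\sup X$.

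There is a closed unbounded $D\subseteq\theta$ containing $0$ and no $n$-Mahlo
cardinal. If $\theta$ is inaccessible, this is the hypothesis. If $\theta$ is
singular, take a closed unbounded set of order type $\operatorname{cf}\theta$,
lying above $\operatorname{cf}\theta$, whose isolated points are successor
ordinals, and add $0$. Its limit points are singular.

For $d\in D$ let $d'$ be the next member of $D$. Color the pairs inside each
piece $X\cap[d,d')$ by the induction hypothesis. If $\theta$ is inaccessible,
then $\theta\not\to(\theta)^2_2$, so there is $h:[D]^2\to2$ with no homogeneous
set of size $\theta$. In this case give color $h(d,e)$ to a pair whose members
lie in the different pieces indexed by $d$ and $e$. If $\theta$ is singular,
color such pairs arbitrarily.

Suppose that a homogeneous set $H$ has an $n$-Mahlo limit point $\kappa$. If
$\kappa<\theta$, then $\kappa\notin D$, so $D\cap\kappa$ has a greatest element
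$d$. Then $H\cap[d,\kappa)$ lies in one piece, which contradicts the choice of
the coloring there. If $\kappa=\theta$, then $\theta$ is inaccessible and $H$
meets $\theta$ many pieces. Their indices form an $h$-homogeneous set, again a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:C}]
We work in $\W+\LRG$ and use external induction on $n$. Let $\bY$ be an unbounded
class with no $n$-Mahlo limit point. The $\beth$-fixed points that are limit
points of $\bY$ form an unbounded class, by a recursion along $\omega$ as in the
proof of Theorem~\ref{main:A}. Its limit points are limit points of $\bY$. So we
may assume that $\bY$ is sparse.

Let $n=0$. Lemma~\ref{lem:MR} applies to each $\bY\cap\alpha$. Its conclusion is
a $\DP$ property of $f$ that is inherited by restrictions. By $\TP$ there is a
class function $\bF:\bY\to\omega$ such that, for every $k\in\omega$, the class
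$\bF^{-1}(k)$ has no $k$-large subset. By Lemma~\ref{lem:hirst}, one of these
classes is unbounded. This contradicts $\LRG$.

Let $n>0$. In the same way, Lemma~\ref{lem:step} and $\TP$ give a coloring
$\bF:[\bY]^2\to2$ such that no homogeneous set has an $(n-1)$-Mahlo limit point.
By $\ORT^2_2$ there is an unbounded homogeneous class $\bH$. By the induction
hypothesis $\bH$ has an $(n-1)$-Mahlo limit point $\kappa$. The set
$\bH\cap\kappa$ contradicts the choice of $\bF$.

Finally, if $\kappa$ is $(n+1)$-Mahlo, then $V_\kappa$ satisfies $\ZFC$ and the
instances of $\Phi$ up to $n$. So the consistency of $\W+\LRG$ implies that of
$\ZFC+\Phi$. Conversely, $\W+\LRG$ is contained in $\GBC+\WC$ by
Lemma~\ref{lem:exist}, and Theorem~\ref{thm:enayat} applies.
\end{proof}

\section{Failure of conservation over $\SP2$-collection}\label{s:noncons}

By Lemma~\ref{lem:hirst}, $\W$ extends $\GBo+\SP2$-collection. We exhibit a set
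sentence $\sigma$ that is consistent with the latter theory and refutable in
$\W$. This will prove Theorem~\ref{main:D}.

Call $\kappa$ \emph{stable} if it is a $\beth$-fixed point and $V_\kappa$ is a
$\SP1$-elementary substructure of $V_\beta$ for all $\beta>\kappa$. This is
expressed by a $\PP1$ set formula. Let $c_\xi$ be the $\xi$th stable ordinal, if
it exists, and write $\xi\in J$ when it does. In $\GBo$ the relation
$c_\xi=\kappa$ is $\SP2$. Indeed, the stable ordinals up to $\kappa$ form a set,
and being that set is the conjunction of a $\SP1$ and a $\PP1$ condition. Let
$\sigma$ be the conjunction of the following set sentences.
\begin{enumerate}
\item[($\sigma_1$)] The stable ordinals are unbounded.
\item[($\sigma_2$)] $J$ is bounded.
\item[($\sigma_3$)] If a finite set $e$ meets $J$, then $e\cap J$ has a greatest
element.
\end{enumerate}

\begin{lem}
$\GBo+\SP2\text{-collection}+\sigma$ is consistent.
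\end{lem}

\begin{proof}
We adapt the elementary cut construction of Paris and Kirby~\cite{PK}. Let $T$ be
the complete theory of $V_\theta$, where $\theta=c_{\omega_1+1}$. It includes
$\Zs$ and full separation, and it says that $c_\xi$ exists for all
$\xi\le\omega_1$. It has countable transitive models whose $\omega_1$ is an
arbitrarily large countable ordinal. The codes of its countable $\omega$-models
form a Borel set. So by $\boldsymbol\Sigma^1_1$-boundedness, $T$ has an
$\omega$-model $M$ in which $\omega_1^M$ is ill-founded.

Let $J_0\subseteq\omega_1^M$ be the well-founded part of the ordinals of $M$, and
let $I$ consist of the ordinals below some $c^M_\xi$ with $\xi\in J_0$. Neither
$J_0$ nor $I$ has a least upper bound in $M$. The structure $N=M_I$ satisfies
$\Zs$, and it is $\SP1$-elementary in $M$ because each $V^M_{c_\xi}$ is. So
stability is absolute between $N$ and $M$, and $J^N=J_0$. This gives
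($\sigma_1$) and ($\sigma_2$) in $N$. Since $N$ is an $\omega$-model,
($\sigma_3$) holds too.

Strong collection for set formulas holds in $N$: take a stable $\beta$ such that
$V_\beta$ contains $u$ and the parameters. Next suppose that
$N\models\forall x\in u\,\exists y\,\psi$, where $\psi$ is a $\PP1$ set formula.
By elementarity, $M\models\forall x\in u\,\exists y\in V_\beta\,\psi$ for every
$\beta$ above $I$. The least such $\beta$ in $M$ lies in $I$, and it works in
$N$. So $\SP2$-collection holds for set formulas.

Take as classes the $\DP$-definable subsets of $N$. By collection, every bounded
formula with such parameters is equivalent both to a $\SP1$ and to a $\PP1$ set
formula. Hence separation, strong collection, $\DP$-comprehension and
$\SP2$-collection hold with class parameters.
\end{proof}

\begin{lem}
$\W$ proves $\neg\sigma$.
\end{lem}

\begin{proof}
Assume $\W+\sigma$, and fix $\gamma$ with $J\subseteq\gamma$. In $\GBC$,
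($\sigma_1$) and ($\sigma_2$) contradict replacement. So by Theorem~\ref{main:B},
$\SP2$-induction on $\omega$ fails. Thus there are $k\in\omega$ and a $\PP1$
formula $\psi$, possibly with class parameters, such that
$D=\{n\le k:\exists y\,\psi(n,y)\}$ is not a set.

For $n\in D$ let $j(n)$ be the least $\xi\in J$ with
$\exists y\in V_{c_\xi}\,\psi(n,y)$. This exists by ($\sigma_1$) and
$\PP1$-separation. The relation $j(n)=\xi$ is $\SP2$. For each $\eta\in J$,
$\PP1$-separation also shows that
\[
j_\eta=\{\langle n,j(n)\rangle:n\in D,\ j(n)\le\eta\}
\]
is a set. Since $D$ is not a set, the values of $j$ are cofinal in $J$.

We claim that some set function $s:k+1\to\gamma$ extends $j$. The argument is
that of the coding lemma of Chong and Mourad~\cite{CM}. If the claim fails, then
for every $s:k+1\to\gamma$ there are $n,\xi,\kappa$ with
\[
j(n)=\xi\ \wedge\ c_\xi=\kappa\ \wedge\ s(n)\ne\xi .
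\]
These functions $s$ form a set. By $\SP2$-collection and ($\sigma_1$), there is
$\eta\in J$ such that $\kappa$ can always be chosen below $c_\eta$. This is false
for any $s$ extending $j_\eta$, so the claim holds.

The range of such an $s$ is a finite set whose intersection with $J$ is cofinal
in $J$. By ($\sigma_3$), $J$ has a greatest element. This contradicts
($\sigma_1$).
\end{proof}

\section{Open questions}

The lower bounds that we have proved for two colors all use the tree property.
We do not know what happens without it. In arithmetic, the first two questions
below are settled by the theorems of Seetapun~\cite{SS} and Liu~\cite{Liu}.

\begin{question}
Is there an $\omega$-model of $\GBo+\GC+\ORT^2_2$ that does not satisfy $\GBC$?
\end{question}

\begin{question}
Does $\GBo+\GC+\ORT^2_2$ prove $\TP$?
\end{question}

By Corollary~\ref{cor:omega}, a positive answer to the first question gives a
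negative answer to the second. Theorems~\ref{main:A} and~\ref{main:B} determine
the strength of $\ORT^n_\lambda$ for standard $n\ge2$, when $\lambda\ge2$ is
standard or infinite. One natural statement lies between these cases.

\begin{question}
Is $\GBo+\GC+\forall k\in\omega\;\ORT^2_k$ consistent relative to $\ZFC$?
\end{question}

Finally, the set sentences provable in $\W$ are theorems of $\ZFC$ by
Theorem~\ref{main:A}, and by Theorem~\ref{main:D} they go beyond
$\SP2$-collection.

\begin{question}
Is there a natural axiomatization of the set sentences provable in $\W$?
\end{question}

\begin{thebibliography}{99}\small

\bibitem{CJS} P.~Cholak, C.~Jockusch and T.~Slaman, On the strength of Ramsey's
theorem for pairs, \emph{J. Symbolic Logic} 66 (2001), 1--55.

\bibitem{CM} C.~T.~Chong and K.~J.~Mourad, The degree of a $\Sigma_n$ cut,
\emph{Ann. Pure Appl. Logic} 48 (1990), 227--235.

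\bibitem{CSY} C.~T.~Chong, T.~Slaman and Y.~Yang, The inductive strength of
Ramsey's theorem for pairs, \emph{Adv. Math.} 308 (2017), 121--141.

\bibitem{En} A.~Enayat, Automorphisms, Mahlo cardinals, and NFU, in
\emph{Nonstandard Models of Arithmetic and Set Theory}, Contemp. Math. 361,
Amer. Math. Soc., 2004, 37--59.

\bibitem{En26} A.~Enayat, What David teaches Goliath: an inevitable extension of
ZFC, arXiv:2610.19283.

\bibitem{EH} A.~Enayat and J.~D.~Hamkins, ZFC proves that the class of ordinals
is not weakly compact for definable classes, \emph{J. Symbolic Logic} 83 (2018),
146--164.

\bibitem{EHMR} P.~Erd\H{o}s, A.~Hajnal, A.~M\'at\'e and R.~Rado,
\emph{Combinatorial Set Theory: Partition Relations for Cardinals},
North-Holland, 1984.

\bibitem{Go} P.~K.~Gorbow, Rank-initial embeddings of non-standard models of set
theory, arXiv:2106.08724.

\bibitem{Hi} J.~Hirst, \emph{Combinatorics in Subsystems of Second Order
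Arithmetic}, PhD thesis, Pennsylvania State University, 1987.

\bibitem{Je} T.~Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{Jo} C.~Jockusch, Ramsey's theorem and recursion theory,
\emph{J. Symbolic Logic} 37 (1972), 268--280.

\bibitem{KS} J.~Ketonen and R.~Solovay, Rapidly growing Ramsey functions,
\emph{Ann. of Math.} 113 (1981), 267--314.

\bibitem{KP} L.~Kirby and J.~Paris, Initial segments of models of Peano's
axioms, in \emph{Set Theory and Hierarchy Theory V}, Lecture Notes in Math. 619,
Springer, 1977, 211--226.

\bibitem{KY} L.~A.~Ko{\l}odziejczyk and K.~Yokoyama, Some upper bounds on
ordinal-valued Ramsey numbers for colourings of pairs, arXiv:1807.00616.

\bibitem{LPY} Q.~Le Hou\'erou, L.~Levy Patey and K.~Yokoyama, $\Pi^0_4$
conservation of Ramsey's theorem for pairs, arXiv:2404.18974 (corrected
version).

\bibitem{Liu} J.~Liu, $\mathsf{RT}^2_2$ does not imply $\mathsf{WKL}_0$,
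\emph{J. Symbolic Logic} 77 (2012), 609--620.

\bibitem{Ma} A.~R.~D.~Mathias, The strength of Mac Lane set theory,
\emph{Ann. Pure Appl. Logic} 110 (2001), 107--234.

\bibitem{Mc} Z.~McKenzie, On the relative strengths of fragments of collection,
arXiv:1806.08500.

\bibitem{MR} E.~C.~Milner and R.~Rado, The pigeon-hole principle for ordinal
numbers, \emph{Proc. London Math. Soc.} 15 (1965), 750--768.

\bibitem{PK} J.~Paris and L.~Kirby, $\Sigma_n$-collection schemas in arithmetic,
in \emph{Logic Colloquium '77}, North-Holland, 1978, 199--209.

\bibitem{PY} L.~Patey and K.~Yokoyama, The proof-theoretic strength of Ramsey's
theorem for pairs and two colors, \emph{Adv. Math.} 330 (2018), 1034--1070.

\bibitem{SS} D.~Seetapun and T.~Slaman, On the strength of Ramsey's theorem,
\emph{Notre Dame J. Formal Logic} 36 (1995), 570--582.

\bibitem{SY} T.~Slaman and K.~Yokoyama, The strength of Ramsey's theorem for
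pairs and arbitrarily many colors, \emph{J. Symbolic Logic} 83 (2018),
1610--1617.

\end{thebibliography}
\end{document}
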